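\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\h}{\mathrm{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Spch}{\Spc^{\h}}
\newcommand{\modd}{{\sf mod}\text{-}}
\newcommand{\Modd}{{\sf Mod}\text{-}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\kos}{/\!\!/}
\newcommand{\bB}{\mathbf B}
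\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\Z}{\mathsf Z}
\newcommand{\uT}{\underline{\bT}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\vS}{\overrightarrow{\bS}}
\numberwithin{equation}{section}

\begin{document}
\title[Nerves of Steel without Uniformity]{Nerves of Steel without Uniformity\\ and Descent from the Drinfeld Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stratified rigidly-compactly generated monoidal triangulated category satisfies the Nerves of Steel Condition of Nakano, Vashaw and Yakimov. No uniformity or Noetherian hypothesis is needed. The condition also passes to crossed products with arbitrary groups, with no further assumption.

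For every finite tensor category $\bT$, the thick ideals of the stable category are shown to be centrally generated, and the homological comparison map is identified with the restriction of that of the Drinfeld center to an explicit closed subset. Under finite generation of cohomology, a classification of thick ideals for $\bT\boxtimes\bT^{\op}$ is shown to imply stratification for $\bT$. These results reduce the conjecture that the homological, Balmer and cohomological spectra of $\bT$ coincide to statements about finite length objects in Drinfeld centers. We prove the conjecture for all group-theoretical categories and for all Morita duals of Frobenius kernels of groups with a quasi-logarithm. The general case remains open.
\end{abstract}
\maketitle

\section{Introduction}

Two spaces are attached to a rigid symmetric monoidal triangulated category. The Balmer spectrum \cite{Bal05} classifies its thick ideals. The homological spectrum \cite{Bal20a} is built from its module category and supplies residue fields. The second space surjects onto the first, and the assertion that this map is bijective became known as the Nerves of Steel Conjecture. It is false in general, by work of Barthel--Hyslop--Ramzi \cite{BHR} and Coulembier \cite{Cou}. It is true for stratified categories with weakly Noetherian spectrum, by Barthel--Heard--Sanders \cite{BHS2}, and for Schur-finite rational categories, by Hyslop \cite{Hys}.

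Nakano, Vashaw and Yakimov \cite{NVY25} extended the theory to rigidly-compactly generated monoidal triangulated categories $\bK$ with no braiding. Let $\h:\bK^c\to\modd\bK^c$ be the Yoneda embedding. We say that a Serre ideal $\bS$ of $\modd\bK^c$ \emph{lies over} the thick ideal $\h^{-1}(\bS)$. Of the two descriptions of homological primes given in \cite[Section 1 and Remark 4.4]{NVY25}, we use the following one.
\medskip

\noindent{\bf Definition.} A \emph{homological prime} is a Serre ideal that is maximal among the Serre ideals lying over a given prime ideal of $\bK^c$. The homological primes form the space $\Spch\bK^c$. The category $\bK$ satisfies \emph{Nerves of Steel} if
\[
\phi:\Spch\bK^c\to\Spc\bK^c,\qquad \phi(\bS)=\h^{-1}(\bS),
\]
is a homeomorphism.
\medskip

The main theorem of \cite{NVY25}, Theorem B there, gives Nerves of Steel under three assumptions: $\bK$ is stratified, $\Spc\bK^c$ is Noetherian, and a Uniformity Hypothesis holds. The last one asks that homological primes in the same fiber of $\phi$ be contained in Serre primes over the same primes of $\bK^c$. Our first result removes the second and third assumptions.
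\medskip

\noindent{\bf Theorem A.} {\em Let $\bK$ be a rigidly-compactly generated monoidal triangulated category.
\begin{enumerate}
\item[(a)] If $\bK$ is stratified, then it satisfies Nerves of Steel.
\item[(b)] If $\bK$ satisfies Nerves of Steel, then so does $\bK\rtimes G$, for every group $G$ acting on $\bK$ by monoidal triangulated autoequivalences.
\end{enumerate}}
\medskip

Part (b) removes all auxiliary hypotheses from \cite[Theorem C and Theorem 8.5]{NVY25}. Both parts come from a study of joins of Serre ideals, which also yields necessary and sufficient conditions for Nerves of Steel (Theorems \ref{t:criterion} and \ref{t:strat}). Theorem A is proved in Sections \ref{s:joins}--\ref{s:crossed}.

The second goal of this paper concerns a finite tensor category $\bT$ over an algebraically closed field $k$. Let $\uT$ be its stable category, $\St(\bT)$ the stable category of $\Ind(\bT)$, and $C^\bullet_\bT$ the categorical center of its cohomology ring \cite{NVY24}.
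\medskip

\noindent{\bf Conjecture} \cite[Conjecture 9.1]{NVY25}. {\em The comparison maps
\[
\Spch\uT\xrightarrow{\ \phi\ }\Spc\uT\mathrel{\mathop{\rightleftarrows}^{\rho}_{\eta}}\Proj C^\bullet_\bT
\]
are homeomorphisms.}
\medskip

The part concerning $\rho$ is the older Conjecture E(a) of \cite{NVY24}. We say that $\bT$ satisfies (cfg) if $C^\bullet_\bT$ is a finitely generated algebra over which all $\Ext^\bullet_\bT(X,Y)$ are finitely generated modules. This holds whenever the Drinfeld center $\Z(\bT)$ satisfies the Etingof--Ostrik finite generation conjecture; see \cite{NPl} and \cite[Section 1.5]{NVY24}. We call $\bT$ \emph{cohomologically stratified} if it satisfies (cfg), $\rho$ is a homeomorphism, and $\St(\bT)$ is stratified. Such a category satisfies the Conjecture, by Theorem A and Lemma \ref{l:koszul}.

The first two parts of the next theorem have no hypothesis on $\bT$.
\medskip

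\noindent{\bf Theorem B.} {\em Let $\bT$ be a finite tensor category, let $F:\Z(\bT)\to\bT$ be the forgetful functor and $R$ its right adjoint, and set $A=R(\unit)$.
\begin{enumerate}
\item[(a)] Every thick ideal of $\uT$ and every localizing ideal of $\St(\bT)$ is generated by objects in the image of $F$. Hence the homological primes of $\uT$ are the maximal Serre ideals of $\modd\uT$.
\item[(b)] Taking preimages under $F$ gives a cartesian square
\[
\begin{tikzcd}
\Spch\uT \arrow[r,hook]\arrow[d,"\phi"'] & \Spch\underline{\Z(\bT)}\arrow[d,"\phi"]\\
\Spc\uT \arrow[r,hook] & \Spc\underline{\Z(\bT)}
\end{tikzcd}
\]
whose rows are closed embeddings. Their images are the homological support and the Balmer support of $A$.
\item[(c)] Nerves of Steel, stratification, and cohomological stratification each pass from $\Z(\bT)$ to $\bT$.
\end{enumerate}}
\medskip

Part (a) says that the Central Generation Hypothesis of \cite{NVY25} holds for every finite tensor category. This was left open there even for coordinate rings of infinitesimal group schemes; see \cite[Example 9.4]{NVY25} and \cite[Question 10.17]{NP}. The bottom row of the square was constructed by Vashaw \cite{Vas}, who proved it injective for braided $\bT$ and gave bounds on its image. Theorem B is proved in Sections \ref{s:descent} and \ref{s:center}.

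Stratification is a statement about infinite dimensional objects. Our third result derives it from a statement about finite dimensional ones. Here $\bT^{\op}$ denotes $\bT$ with the reversed tensor product.
\medskip

\noindent{\bf Theorem C.} {\em Assume that $\bT$ satisfies {\rm(cfg)} and that $\rho$ is a homeomorphism for $\bT\boxtimes\bT^{\op}$. Then $\bT$ is cohomologically stratified.}
\medskip

This should be compared with \cite[Theorem 9.5]{NVY25}, where stratification, uniformity and a faithful extension of the support to $\St(\bT)$ are all assumed. Theorem C is proved in Section \ref{s:diagonal}. In Section \ref{s:cases} we combine Theorems B and C.
\medskip

\noindent{\bf Theorem D.} {\em A finite tensor category $\bT$ is cohomologically stratified, and so satisfies the Conjecture, in each of the following cases.
\begin{enumerate}
\item[(a)] The Etingof--Ostrik conjecture holds for $\Z(\bT)$, and $\rho$ is a homeomorphism for $\Z(\bT\boxtimes\bT)$.
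\item[(b)] $\bT$ is Morita equivalent to $\mathrm{Vec}_G^\omega$, for a finite group $G$ and a $3$-cocycle $\omega$.
\item[(c)] $\bT$ is Morita equivalent to $\Rep G$, for a finite group scheme $G$ that is linearizable in the sense of Definition \ref{d:lin}. Examples are the Frobenius kernels of $GL_n$, or of any smooth affine group with a quasi-logarithm.
\end{enumerate}}
\medskip

We do not prove the Conjecture in general. What part (a) shows is that, granted the Etingof--Ostrik conjecture, it is equivalent to the special case of \cite[Conjecture E(a)]{NVY24} for Drinfeld centers.

Several of our tools are adapted from the symmetric theory. The pure-injectives are those of \cite{BKS} and \cite{NVY25}. Their behavior under tensor products and adjoints is modeled on Balmer's treatment of weak rings \cite{Bal20b}, and Section \ref{s:strat} follows the strategy of \cite{BHS2}. Section \ref{s:diagonal} uses the local cohomology and the $\Hom$ test for minimality of Benson--Iyengar--Krause \cite{BIK08,BIK11}. The change of coproduct in Section \ref{s:cases} is due to Friedlander--Negron \cite{FN18,FN21}, who classified the thick ideals for the Drinfeld doubles of these Frobenius kernels.

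\section{The Balmer spectrum and the module category}\label{s:prelim}

Throughout, $\bK$ is a rigidly-compactly generated monoidal triangulated category as in \cite[Definition 2.1]{NVY25}. All ideals are two-sided. We write $\langle-\rangle$ for the thick or Serre ideal generated by a class of objects, $\Loc(-)$ for the localizing ideal it generates, and $\vee$ for joins. A localizing ideal is \emph{minimal} if it is nonzero and is generated by each of its nonzero objects.

A proper thick ideal $\bP$ of $\bK^c$ is \emph{prime} if $X\otimes\bK^c\otimes Y\subseteq\bP$ forces $X\in\bP$ or $Y\in\bP$. The sets $V^B(X)=\{\bP:X\notin\bP\}$ form a base of closed sets of $\Spc\bK^c$. By rigidity, every thick ideal is closed under duals and is an intersection of primes \cite[Lemma 5.1.1]{NVY22a}, \cite[Proposition 4.1.1]{NVY22b}. The intersection of a chain of primes is prime, so every thick ideal is the intersection of the primes minimal over it.

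If a localizing ideal $\bN$ is generated by a set, then every $M\in\bK$ fits in a \emph{Bousfield triangle} $M'\to M\to M''$ with $M'\in\bN$ and $M''\in\bN^\perp$ \cite{Kra}. By duality, $\bN^\perp$ is closed under tensoring with compact objects. For a thick ideal $\bI$, the Bousfield triangle of $\unit$ with respect to $\Loc(\bI)$ is denoted by
\[
e_\bI\to\unit\to f_\bI .
\]
Tensoring it with $M$ on either side gives the Bousfield triangle of $M$ \cite[Section 7]{NVY25}. Thus $e_\bI$ and $f_\bI$ are idempotent and commute with all objects, and
\[
\Loc(\bI)=\Loc(e_\bI)=\{M: f_\bI\otimes M=0\},\qquad \Loc(\bI)\cap\bK^c=\bI,\qquad f_\bI\otimes f_\bJ\cong f_{\bI\vee\bJ}.
\]

We next recall the module category from \cite[Sections 3 and 6]{NVY25}. The restricted Yoneda functor $\h:\bK\to\Modd\bK^c$, $M\mapsto\hat M$, is monoidal, homological and conservative, and it preserves coproducts. The tensor product of $\Modd\bK^c$ preserves colimits, and each $\hat M$ is flat on both sides. Every object of $\modd\bK^c$ is the image of $\hat f$ for a morphism $f$ of $\bK^c$. It follows that if a class of objects of $\modd\bK^c$ is closed under tensoring on both sides with all $\hat X$, $X\in\bK^c$, then the Serre subcategory it generates is an ideal.

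For a Serre ideal $\bS$, the filtered colimits of objects of $\bS$ form a localizing ideal $\vS$ of $\Modd\bK^c$, and $\vS\cap\modd\bK^c=\bS$. We use three results from \cite{NVY25}.

\begin{theorem}[{\cite[Theorems 6.8 and 4.6, Proposition 5.5, Remark 5.7]{NVY25}}]\label{t:NVY}\hfill
\begin{enumerate}
\item[(a)] For every Serre ideal $\bS$ there is a morphism $u:\unit\to E_\bS$, with $E_\bS$ pure-injective, such that $\ker\hat u\in\vS$ and $\ker(\hat E_\bS\otimes-)=\vS=\ker(-\otimes\hat E_\bS)$.
\item[(b)] Suppose that every thick ideal is generated by objects which commute, up to isomorphism, with all compact objects. Then the homological primes are the maximal Serre ideals.
\item[(c)] The map $\phi$ is surjective, and the sets $V^\h(X)=\phi^{-1}(V^B(X))$ form a base of closed sets of $\Spch\bK^c$. In particular, $\phi$ is a homeomorphism if it is injective.
\end{enumerate}
\end{theorem}

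\section{Joins of Serre ideals}\label{s:joins}

Pure-injectivity is not preserved by tensor products. We therefore isolate the properties of $E_\bS$ that are.

\begin{definition}\label{d:rep}
A morphism $u:\unit\to E$ in $\bK$ \emph{represents} a Serre ideal $\bS$ if
\begin{enumerate}
\item[(i)] $\ker\hat u\in\vS$, and
\item[(ii)] $N\otimes\hat E=0=\hat E\otimes N$ for all $N\in\bS$.
\end{enumerate}
We then also say that $E$ represents $\bS$. For example, $E_\bS$ represents $\bS$.
\end{definition}

\begin{lemma}\label{l:rep}
Let $u:\unit\to E$ and $u':\unit\to E'$ represent $\bS$ and $\bS'$.
\begin{enumerate}
\item[(a)] For $M\in\bK$, the conditions $\hat M\in\vS$, $M\otimes E=0$ and $E\otimes M=0$ are equivalent. The objects satisfying them form a localizing ideal. In particular, $\bS$ is proper if and only if $E\neq0$.
\item[(b)] The morphism $u\otimes u'$ represents $\bS\vee\bS'$.
\item[(c)] For a thick ideal $\bI$, the morphism $\unit\to f_\bI$ represents $\langle\h(\bI)\rangle$.
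\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\hat M\in\vS$, then $M\otimes E=0$ by (ii), since the tensor product preserves colimits. If $M\otimes E=0$, then by flatness
\[
\hat M=\ker(\hat M\otimes\hat u)=\hat M\otimes\ker\hat u\in\vS .
\]
The other side is symmetric. The condition $\hat M\in\vS$ defines a localizing ideal because $\h$ is monoidal, homological and preserves coproducts.

(b) We have $u\otimes u'=(E\otimes u')u$. So the kernel of $\h(u\otimes u')$ is an extension of a subobject of $\hat E\otimes\ker\hat u'$ by $\ker\hat u$, which gives (i). The $N\in\modd\bK^c$ that are killed by $\hat E\otimes\hat E'$ on both sides form a Serre subcategory. It contains $\bS$ and $\bS'$, because $\vS$ and $\overrightarrow{\bS'}$ are ideals. Hence it contains the Serre subcategory that they generate, which is $\bS\vee\bS'$.

(c) The kernel of $\hat\unit\to\hat f_\bI$ is a quotient of $\hat e_\bI$, and $e_\bI\in\Loc(\bI)$. This gives (i). Condition (ii) holds for $N\in\h(\bI)$, so by flatness it holds on the Serre subcategory generated by $\h(\bI)$.
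\end{proof}

\begin{lemma}\label{l:over}
Let $\bS_0$ lie over $\bI$, and let $\bP$ be a prime minimal over $\bI$. Then $\bS_0$ is contained in a homological prime over $\bP$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a Serre ideal $\bS\supseteq\bS_0$ maximal subject to $\h^{-1}(\bS)\subseteq\bP$. It suffices to show that $\h^{-1}(\bS)$ is prime, since it then equals $\bP$.

Suppose that $X\otimes\bK^c\otimes Y\subseteq\h^{-1}(\bS)$ with $X,Y\notin\h^{-1}(\bS)$. By flatness,
\[
\{N: N\otimes\hat Z\otimes\hat Y\in\bS\text{ for all }Z\in\bK^c\}
\]
is a Serre ideal. It contains $\bS$ and $\hat X$, so it contains $\hat X'$ for some $X'\notin\bP$. Thus $X'\otimes\bK^c\otimes Y\subseteq\h^{-1}(\bS)$. The same argument on the right replaces $Y$ by some $Y'\notin\bP$. Then $X'\otimes\bK^c\otimes Y'\subseteq\bP$, a contradiction.
\end{proof}

The next criterion does not mention primes.

\begin{theorem}\label{t:criterion}
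The following are equivalent.
\begin{enumerate}
\item[(i)] $\bK$ satisfies Nerves of Steel.
\item[(ii)] For every thick ideal $\bI$, there is a greatest Serre ideal lying over $\bI$.
\item[(iii)] If two Serre ideals lie over the same thick ideal, then so does their join.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\bS_\bP$ be the homological prime over $\bP$. The intersection of the $\bS_\bP$, for $\bP$ minimal over $\bI$, lies over $\bI$. By Lemma \ref{l:over} it contains every Serre ideal lying over $\bI$. This proves (ii), and (ii) clearly implies (iii). Under (iii), two homological primes over the same prime both equal their join. So $\phi$ is injective, and (i) follows from Theorem \ref{t:NVY}(c).
\end{proof}

\section{Stratification implies Nerves of Steel}\label{s:strat}

For $\bP\in\Spc\bK^c$, let $\bP^+$ be the intersection of the primes strictly containing $\bP$. If there are none, set $\bP^+=\bK^c$. Since thick ideals are intersections of primes,
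\begin{equation}\label{e:plus}
\text{every thick ideal strictly containing $\bP$ contains $\bP^+$.}
\end{equation}

\begin{definition}
The prime $\bP$ is \emph{visible} if $\bP^+\ne\bP$. Set $g_\bP=e_{\bP^+}\otimes f_\bP$. The \emph{Balmer--Favi support} of $M\in\bK$ is
\[
V^{BF}(M)=\{\bP: g_\bP\otimes M\neq0\}.
\]
The category $\bK$ is \emph{stratified} if $\bN\mapsto\bigcup_{M\in\bN}V^{BF}(M)$ is a bijection from the localizing ideals of $\bK$ to the subsets of $\Spc\bK^c$.
\end{definition}

\begin{remark}
This is the support of Balmer--Favi \cite{BF} and Barthel--Heard--Sanders \cite{BHS1}. Its noncommutative version, due to Cai and Vashaw, is recalled in \cite[Section 7]{NVY25}. That version uses $e_\bJ\otimes f_\bP$, where $\bJ\subseteq\bP^+$ consists of the objects supported on the closure of $\bP$. If this object is nonzero, then $\bJ\vee\bP=\bP^+$ by \eqref{e:plus}, and the object is $g_\bP$. Stratification in the sense of \cite[Definition 7.1]{NVY25} forces it to be nonzero for all $\bP$, and therefore implies stratification in the sense above.
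\end{remark}

The object $g_\bP$ is idempotent and commutes with all objects. It is nonzero exactly when $\bP$ is visible, because $g_\bP\otimes X\cong f_\bP\otimes X$ for $X\in\bP^+$. Every $M\in\Loc(g_\bP)$ is killed by $f_{\bP^+}$ and by $e_\bP$, so it satisfies $g_\bP\otimes M\cong M$. If $\bP\not\subseteq\bQ$, then $\bQ^+\subseteq\bP\vee\bQ$, and so $e_{\bQ^+}\otimes f_\bP\otimes f_\bQ=0$. Hence $g_\bP\otimes g_\bQ=0$ whenever $\bP\neq\bQ$.

The following is the usual criterion for stratification; compare \cite{BIK11,BHS1}.

\begin{lemma}\label{l:stratcrit}
The category $\bK$ is stratified if and only if every $\Loc(g_\bP)$ is minimal and the objects $g_\bP$ together generate $\bK$ as a localizing ideal.
\end{lemma}

\begin{proof}
The support of $\Loc(g_\bP:\bP\in Y)$ is the set of visible primes in $Y$. If $\bK$ is stratified, then all primes are visible and both conditions follow.

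Conversely, assume the conditions. Then $\unit$ lies in the localizing subcategory generated by the objects $g_\bP\otimes X$. Tensoring with $M$ gives
\[
\Loc(M)=\Loc(g_\bP\otimes M:\bP\in\Spc\bK^c)=\Loc(g_\bP:\bP\in V^{BF}(M)).
\]
So every localizing ideal is determined by its support, and every subset occurs.
\end{proof}

The next statement extends \cite[Theorem A]{NVY25}, which treats Serre primes and Noetherian spectra, to all Serre ideals.

\begin{proposition}\label{p:support}
Let $E$ represent a Serre ideal $\bS$, and let $\bP$ be visible. Then $\bP\in V^{BF}(E)$ if and only if $\bS$ is contained in a homological prime over $\bP$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:rep}, the object $E\otimes f_\bP$ represents $\bS_1=\bS\vee\langle\h(\bP)\rangle$. So $\bS_1$ lies over $\bN\cap\bK^c$, where $\bN$ is the localizing ideal $\{M:M\otimes E\otimes f_\bP=0\}$.

A Serre ideal over $\bP$ contains $\bS$ if and only if it contains $\bS_1$. By Zorn's lemma, $\bS$ is therefore contained in a homological prime over $\bP$ if and only if $\bN\cap\bK^c=\bP$. By \eqref{e:plus} this means $\bP^+\not\subseteq\bN$. That is equivalent to $e_{\bP^+}\notin\bN$, which says that $g_\bP\otimes E\neq0$.
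\end{proof}

\begin{theorem}\label{t:strat}\hfill
\begin{enumerate}
\item[(a)] If $\Loc(g_\bP)$ is minimal, then $\phi^{-1}(\bP)$ is a single point. In particular, every stratified category satisfies Nerves of Steel.
\item[(b)] Suppose that all primes are visible. Then $\bK$ satisfies Nerves of Steel if and only if
\[
V^{BF}(E_\bS\otimes E_{\bS'})=V^{BF}(E_\bS)\cap V^{BF}(E_{\bS'})
\]
for all Serre ideals $\bS$ and $\bS'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:rep}(b) and Proposition \ref{p:support}, a visible prime $\bP$ lies in $V^{BF}(E_\bS\otimes E_{\bS'})$ if and only if a single homological prime over $\bP$ contains both $\bS$ and $\bS'$. If $\phi$ is injective, this gives the formula in (b). Conversely, the formula applied to two homological primes over $\bP$ shows that they are equal. This proves (b).

For (a), let $\bS$ and $\bS'$ be homological primes over $\bP$. Both $g_\bP\otimes E_\bS$ and $g_\bP\otimes E_{\bS'}$ are nonzero by Proposition \ref{p:support}. The localizing ideal $\{M:M\otimes E_{\bS'}=0\}$ does not contain $g_\bP$. By minimality, it does not contain $g_\bP\otimes E_\bS$ either. Hence $\bP\in V^{BF}(E_\bS\otimes E_{\bS'})$, and $\bS=\bS'$.
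\end{proof}

\section{Nerves of Steel for crossed products}\label{s:crossed}

Let a group $G$ act on $\bK$ by monoidal triangulated autoequivalences $T_g$. The crossed product $\bK\rtimes G$ has one copy $\bK\boxtimes g$ of $\bK$ for each $g\in G$, with no morphisms between different copies. Its tensor product is $(M\boxtimes g)\otimes(N\boxtimes g')=(M\otimes T_gN)\boxtimes gg'$, and its compact part is $\bK^c\rtimes G$; see \cite[Section 8]{NVY25}.

\begin{proof}[Proof of Theorem A]
Part (a) is Theorem \ref{t:strat}(a). For part (b), note that
\[
\modd(\bK^c\rtimes G)=\bigoplus_{g\in G}(\modd\bK^c)\boxtimes g .
\]
The objects $\unit\boxtimes g$ are invertible, and conjugation by $\unit\boxtimes g$ acts on the neutral component as $T_g$. Hence intersecting with the neutral component identifies the Serre ideals of $\modd(\bK^c\rtimes G)$ with the $G$-stable Serre ideals of $\modd\bK^c$. It does the same for thick ideals. These identifications commute with $\h^{-1}$, and a join of $G$-stable Serre ideals is $G$-stable. So condition (iii) of Theorem \ref{t:criterion} passes from $\bK$ to $\bK\rtimes G$.
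\end{proof}

\section{Central generation and descent}\label{s:descent}

In this section $\bL$ is a second rigidly-compactly generated monoidal triangulated category, and it is assumed to be braided.

\begin{definition}\label{d:adm}
Let $F:\bL\to\bK$ be a monoidal triangulated functor with a right adjoint $R$. We call $F$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(F1)] There are isomorphisms $F(Z)\otimes M\cong M\otimes F(Z)$, natural in $Z\in\bL$ and $M\in\bK$.
\item[(F2)] Both $F$ and $R$ preserve coproducts and compact objects, and there are natural isomorphisms $Z\otimes R(M)\cong R(F(Z)\otimes M)$.
\item[(F3)] $FR(M)\in\Loc(M)$ for all $M\in\bK$.
\end{enumerate}
\end{definition}

Fix an admissible functor $F$ and set $A=R(\unit)$. We do not assume that $R$ is conservative. It is enough that, for $M\ne0$,
\begin{equation}\label{e:cons}
R(M\otimes X)\neq0\quad\text{for some }X\in\bK^c .
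\end{equation}
This holds because $\Hom(\unit,R(M\otimes X))\cong\Hom(\unit,M\otimes X)$ is the group of maps to $M$ from a dual of $X$.

\begin{proposition}\label{p:central}
For every $M\in\bK$,
\[
\Loc(M)=\Loc\bigl(FR(X\otimes M\otimes Y):X,Y\in\bK^c\bigr).
\]
If $M$ is compact, then $\langle M\rangle=\langle F(Z)\rangle$ for some $Z\in\bL^c$.
\end{proposition}

\begin{proof}
Let $\bN$ be the right-hand side. By (F3), $\bN\subseteq\Loc(M)$. The objects $X\otimes M\otimes Y$ generate $\Loc(M)$ as a localizing subcategory, so $FR(\Loc(M))\subseteq\bN$.

Take the Bousfield triangle $M'\to M\to M''$ with respect to $\bN$. Then $M''$ lies in both $\Loc(M)$ and $\bN^\perp$. For compact $X$, the counit
\[
FR(M''\otimes X)\to M''\otimes X
\]
has its source in $\bN$ and its target in $\bN^\perp$, so it is zero. Its adjunct is the identity of $R(M''\otimes X)$. Therefore $R(M''\otimes X)=0$ for all $X$, and $M''=0$ by \eqref{e:cons}. Thus $M\in\bN$.

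If $M$ is compact, so are the generators of $\bN$, and they generate $\bN\cap\bK^c=\langle M\rangle$ as a thick ideal. Finitely many of them suffice to build $M$. Take $Z$ to be the sum of the corresponding objects $R(X\otimes M\otimes Y)$.
\end{proof}

By (F1) and Theorem \ref{t:NVY}(b), the homological primes of both $\bK$ and $\bL$ are the maximal Serre ideals.

The functor $F$ extends to an exact colimit-preserving functor $\hat F:\Modd\bL^c\to\Modd\bK^c$ with $\hat F\h=\h F$. For a Serre ideal $\bS$ of $\modd\bK^c$, set
\[
F^{-1}\bS=\{N\in\modd\bL^c:\hat FN\in\bS\}.
\]
This is a Serre ideal, and it is proper if $\bS$ is.

\begin{lemma}\label{l:transport}\hfill
\begin{enumerate}
\item[(a)] If $u:\unit\to E$ represents $\bS$, then its adjunct $u^\flat:\unit\to R(E)$ represents $F^{-1}\bS$.
\item[(b)] If $v:\unit\to D$ represents a Serre ideal $\bB$ of $\modd\bL^c$, then $F(v)$ represents $\langle\hat F\bB\rangle$.
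\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $\h(u^\flat)$ is the sum of the subobjects $\im\hat g$, where $g:Z\to\unit$ runs over the morphisms of $\bL^c$ with $u^\flat g=0$. For such $g$ we have $uF(g)=0$. So $\hat F(\im\hat g)$ is a finitely presented subobject of $\ker\hat u$, and it lies in $\bS$. This proves condition (i) of Definition \ref{d:rep}.

Let $N=\im\hat f\in F^{-1}\bS$, where $f$ is a morphism of $\bL^c$. Then $\h(F(f)\otimes E)=0$, since its image is $\hat FN\otimes\hat E$. As $F$ preserves compact objects, adjunction shows that $R$ preserves the morphisms killed by $\h$. By (F2), $\h(f\otimes R(E))=0$, that is, $N\otimes\widehat{R(E)}=0$. The other side follows from the braiding.

(b) Condition (i) holds because $\hat F$ is exact and preserves colimits. By (F1), tensoring with $\widehat{F(D)}$ on the left and on the right are isomorphic functors on $\modd\bK^c$. Their common kernel is therefore a Serre ideal. If $N=\im\hat f\in\bB$, then $\h(F(f)\otimes F(D))=\hat F\h(f\otimes D)=0$. So this kernel contains $\hat F\bB$.
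\end{proof}

\begin{theorem}\label{t:descent}
Let $F:\bL\to\bK$ be admissible.
\begin{enumerate}
\item[(a)] The assignment $\iota(\bP)=\{Z\in\bL^c:F(Z)\in\bP\}$ is a homeomorphism from $\Spc\bK^c$ onto $V^B(A)$.
\item[(b)] The assignment $\bS\mapsto F^{-1}\bS$ is a homeomorphism from $\Spch\bK^c$ onto $V^\h(A)$, and $\phi(F^{-1}\bS)=\iota(\phi(\bS))$. In particular, Nerves of Steel passes from $\bL$ to $\bK$.
\item[(c)] If $\bL$ is stratified, then so is $\bK$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F1), $\iota(\bP)$ is prime, and clearly $\iota^{-1}(V^B(Z))=V^B(F(Z))$. By Proposition \ref{p:central}, $\bP=\langle F(\iota(\bP))\rangle$, and every $V^B(M)$ has the form $V^B(F(Z))$. Hence $\iota$ is a topological embedding. Its image lies in $V^B(A)$, because $\unit=F(\unit)$ is a summand of $FRF(\unit)=F(A)$.

We turn to (b). Let $\bS$ be a maximal Serre ideal of $\modd\bK^c$, and put $E=E_\bS$. We use Lemmas \ref{l:rep} and \ref{l:transport} in each of the following three steps.

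\emph{The ideal $F^{-1}\bS$ is maximal.} Choose a maximal Serre ideal $\bB\supseteq F^{-1}\bS$. The object $E_\bB\otimes R(E)\cong R(F(E_\bB)\otimes E)$ represents $\bB\vee F^{-1}\bS=\bB$, so it is nonzero. Then $F(E_\bB)\otimes E\ne0$, so $\langle\hat F\bB\rangle\vee\bS$ is proper. Hence $\hat F\bB\subseteq\bS$, and $\bB=F^{-1}\bS$.

\emph{The assignment is injective.} Let $\bS'\neq\bS$ be maximal, and put $E'=E_{\bS'}$. Then $E\otimes E'=0$. The objects killed by $E'$ form a localizing ideal, so $FR(E)\otimes E'=0$ by (F3). Therefore
\[
R(E)\otimes R(E')\cong R(FR(E)\otimes E')=0 .
\]
So $F^{-1}\bS\vee F^{-1}\bS'$ is not proper, and $F^{-1}\bS\ne F^{-1}\bS'$.

\emph{The image is $V^\h(A)$.} Let $\bB$ be maximal with $\hat A\notin\bB$. Then $RF(E_\bB)\cong E_\bB\otimes A\neq0$, so $\langle\hat F\bB\rangle$ is proper. Any maximal $\bS$ containing it satisfies $F^{-1}\bS=\bB$. Conversely, the formula $\phi(F^{-1}\bS)=\iota(\phi(\bS))$ is immediate, and it shows that the image lies in $V^\h(A)$.

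Since $\phi$ is surjective for $\bL$, the image of $\iota$ is all of $V^B(A)$. The topologies of the homological spectra are pulled back along $\phi$. This completes (a) and (b).

(c) Let $\bJ$ be a thick ideal of $\bL^c$. Then $F(e_\bJ)\in\Loc(F\bJ)$. By (F1), $F(f_\bJ)$ is killed by tensoring with any object of $\langle F\bJ\rangle$, so by duality it is right orthogonal to $\Loc(F\bJ)$. Hence $F(e_\bJ)\cong e_{\langle F\bJ\rangle}$ and $F(f_\bJ)\cong f_{\langle F\bJ\rangle}$.

Let $\bQ=\iota(\bP)$, which is visible. If $\bP'\supsetneq\bP$ is prime, then $\iota(\bP')\supsetneq\bQ$, so $F(\bQ^+)\subseteq\bP'$. Thus $\langle F(\bQ^+)\rangle\subseteq\bP^+$. This ideal contains $\langle F\bQ\rangle=\bP$, and it contains it strictly because $\bQ^+\neq\bQ$. By \eqref{e:plus} it equals $\bP^+$. So $\bP$ is visible and $F(g_\bQ)\cong g_\bP$.

If instead $\bQ\notin V^B(A)$, then $RF(g_\bQ)\cong g_\bQ\otimes A=0$. Since $F(g_\bQ)$ is a summand of $FRF(g_\bQ)$, it vanishes. Applying $F$ to $\unit\in\Loc(g_\bQ:\bQ\in\Spc\bL^c)$, we find that the objects $g_\bP$ generate $\bK$.

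Finally, let $0\neq M\in\Loc(g_\bP)$ and $\bQ=\iota(\bP)$. Choose $X$ as in \eqref{e:cons}. By (F2), $R(M\otimes X)\cong g_\bQ\otimes R(M\otimes X)$, so this object generates $\Loc(g_\bQ)$. Therefore
\[
g_\bP\cong F(g_\bQ)\in\Loc(FR(M\otimes X))\subseteq\Loc(M).
\]
Now apply Lemma \ref{l:stratcrit}.
\end{proof}

\section{Finite tensor categories and their Drinfeld centers}\label{s:center}

From now on $\bT$ is a finite tensor category over an algebraically closed field $k$. As an abelian category it consists of the finite dimensional modules over a self-injective algebra $\Lambda$, and $\Ind(\bT)$ consists of all $\Lambda$-modules. The category $\bK=\St(\bT)$ is rigidly-compactly generated with compact part $\uT$ \cite[Appendix A]{NVY24}. The simple objects generate it. Hence a thick subcategory of $\uT$, or a localizing subcategory of $\bK$, is an ideal once it is closed under tensoring with simple objects on both sides. We write $\Hom^*(M,N)=\bigoplus_{n\in\mathbb Z}\Hom_\bK(M,\Sigma^nN)$.

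The \emph{categorical center} $C^\bullet_\bT$ is spanned by the homogeneous $\zeta\in\Ext^\bullet_\bT(\unit,\unit)$ such that $\zeta\otimes\id_S=\id_S\otimes\zeta$ for all simple $S$. The maps and supports below do not change if $C^\bullet_\bT$ is replaced by a graded subalgebra which, modulo nilpotents, contains a power of every homogeneous element. We work with the even part $C$.

A homogeneous $\zeta\in C$ of degree $n$ gives natural morphisms $\zeta_M=\zeta\otimes\id_M:M\to\Sigma^nM$. These make each $\Hom^*(M,N)$ a graded $C$-module. The functors $-\otimes X$ are $C$-linear, and so are the functors $S\otimes-$ for simple $S$.

Let $M\kos\zeta$ be the cone of $\zeta_M$. For a homogeneous ideal $\fa$ with finitely many chosen homogeneous generators, let $M\kos\fa\cong(\unit\kos\fa)\otimes M$ be the iterated cone. Some power of $\fa$ annihilates $\Hom^*(M\kos\fa,-)$ and $\Hom^*(-,M\kos\fa)$ \cite[Lemma 5.11]{BIK08}.

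For $\bP\in\Spc\uT$, the homogeneous elements of the prime ideal $\rho(\bP)$ are the $\zeta$ with $\unit\kos\zeta\notin\bP$. The central cohomological support of $X\in\uT$ is
\[
W(X)=\{\fp\in\Proj C:\ \zeta\in\fp\text{ whenever }\zeta_X=0\}.
\]
By \cite[Theorem B]{NVY24}, the map $\rho$ is continuous, and under (cfg) its image is $\Proj C$. When $\rho$ takes values in $\Proj C$, one has $V^B(X)\subseteq\rho^{-1}(W(X))$. The map $\eta$ is defined when $W$ is a weak support datum, and is then characterized by $\eta^{-1}(V^B(X))=W(X)$.

\begin{lemma}\label{l:koszul}\hfill
\begin{enumerate}
\item[(a)] For $X\in\uT$, we have $X\kos\fa\in\bP$ if and only if $X\in\bP$ or $\fa\not\subseteq\rho(\bP)$.
\item[(b)] Let $\mathcal M$ be a multiplicative set of homogeneous elements of $C$. Every object of $\langle\unit\kos\zeta:\zeta\in\mathcal M\rangle$ is annihilated by some element of $\mathcal M$.
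\item[(c)] If $\rho$ is a homeomorphism onto $\Proj C$, then $V^B(X)=\rho^{-1}(W(X))$ for all $X$. Consequently $\eta$ is defined and is inverse to $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For simple $S$ we have $(\unit\kos\zeta)\otimes S\otimes X\cong S\otimes(X\kos\zeta)$. So $X\kos\zeta\in\bP$ if and only if $(\unit\kos\zeta)\otimes\uT\otimes X\subseteq\bP$. Now use primeness and induct on the number of generators.

(b) The objects annihilated by some element of $\mathcal M$ form a thick subcategory. It contains each $\unit\kos\zeta$, and it is closed under tensoring with simple objects.

(c) Suppose that $\fp\in\Proj C$ is not in the closed set $\rho(V^B(X))$. Choose a homogeneous $\zeta\notin\fp$ that vanishes on this set. Then $V^B(X)\subseteq V^B(\unit\kos\zeta)$, so $X\in\langle\unit\kos\zeta\rangle$. By (b), a power of $\zeta$ annihilates $X$, and $\fp\notin W(X)$. Thus $\rho$ identifies $V^B$ with $W$, which gives the statement about $\eta$.
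\end{proof}

We now produce admissible functors.

\begin{proposition}\label{p:ftc}
Let $F:\bB\to\bT$ be one of the following tensor functors.
\begin{enumerate}
\item[(i)] The forgetful functor from $\bB=\Z(\bT)$.
\item[(ii)] For braided $\bT$, the inclusion of a tensor subcategory $\bB$ that is a direct summand of the abelian category $\bT$.
\end{enumerate}
Then $F$ induces an admissible functor $\St(\bB)\to\St(\bT)$. If $\bB$ is cohomologically stratified, then so is $\bT$.
\end{proposition}

\begin{proof}
Let $R$ be the right adjoint of $F$. In case (ii), $R$ is the projection onto $\bB$. So $R$ is exact, and $FR(M)$ is a summand of $M$.

In case (i), let $\bT\boxtimes\bT^{\op}$ act on $\bT$ by $(X\boxtimes Y)\triangleright M=X\otimes M\otimes Y$. There is an algebra $B$ in $\bT\boxtimes\bT^{\op}$, the internal endomorphism algebra of $\unit$, such that $\Z(\bT)$ is the category of $B$-modules in $\bT$ and $F$ forgets the module structure; see \cite[Section 7.13]{EGNO} and \cite[Section 4]{Shi}. The right adjoint is coinduction, so $FR\cong B^\vee\triangleright-$ for the appropriate dual $B^\vee$ of $B$. This functor is exact. Since $F$ is exact and faithful, $R$ is exact too.

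The simple objects of $\bT\boxtimes\bT^{\op}$ are the $S\boxtimes S'$ with $S$ and $S'$ simple. A composition series of $B^\vee$ therefore gives a finite filtration of $FR(M)$ with subquotients
\begin{equation}\label{e:filt}
S\otimes M\otimes S'.
\end{equation}
The filtration is natural in $M$ and consists of exact functors, so it extends to all $M\in\Ind(\bT)$.

In both cases $F$ and $R$ are exact. Hence $F$ preserves projectives and $R$ preserves injectives. They extend to the ind-completions and descend to an adjoint pair between the stable categories, preserving coproducts and compact objects. The projection formula holds for $Z\in\bB$ by duality and adjunction, and extends by filtered colimits. This gives (F2). The half-braidings, or the braiding in case (ii), give (F1). Condition (F3) follows from \eqref{e:filt} in case (i) and is clear in case (ii).

Now let $\bB$ be cohomologically stratified. Then $\St(\bT)$ is stratified by Theorem \ref{t:descent}(c). By (F1), $F$ maps $C_\bB$ into $C_\bT$. There are $C_\bB$-linear isomorphisms
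\[
\Ext^\bullet_\bT(X,Y)\cong\Ext^\bullet_\bT(\unit,Y\otimes X^*)\cong\Ext^\bullet_\bB(\unit,R(Y\otimes X^*)).
\]
So these modules are finite over the Noetherian ring $C_\bB$. The same is true of the submodule $C^\bullet_\bT\subseteq\Ext^\bullet_\bT(\unit,\unit)$. Hence $\bT$ satisfies (cfg), and $\rho_\bT$ has image $\Proj C_\bT$.

Since $F(\unit\kos\zeta)\cong\unit\kos F(\zeta)$, the embedding $\rho_\bB\circ\iota$ is the composite of $\rho_\bT$ with the continuous map given by contraction of primes. Therefore $\rho_\bT$ is an embedding, and so a homeomorphism onto $\Proj C_\bT$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{p:ftc}, the forgetful functor is admissible. Part (a) follows from Proposition \ref{p:central} and Theorem \ref{t:NVY}(b). Parts (b) and (c) follow from Theorem \ref{t:descent} and the last statement of Proposition \ref{p:ftc}.
\end{proof}

\section{Thick ideals vs stratification}\label{s:diagonal}

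Throughout this section $\bT$ satisfies (cfg) and is not semisimple, and $\bK=\St(\bT)$.

For a homogeneous prime $\fp$ of $C$, let $\Gamma_\fp\bK$ consist of the objects $M$ with the following two properties:
\begin{itemize}
\item $\zeta_M$ is invertible for every homogeneous $\zeta\notin\fp$;
\item $\Hom^*(X,M)$ is $\fp$-power torsion for every compact $X$.
\end{itemize}
This is a localizing subcategory. It is an ideal because tensoring with simple objects is $C$-linear.

If $0\neq M\in\Gamma_\fp\bK$, then $M\kos\fp\neq0$ \cite[Lemma 5.11]{BIK08}. Since $C$ has finite Krull dimension, the $\Gamma_\fp\bK$ together generate $\bK$ \cite[Corollary 3.5]{BIK11}. For the irrelevant ideal $C^+$, the object $\unit\kos C^+$ has empty Balmer support by Lemma \ref{l:koszul}(a), so it is zero. Hence $\Gamma_{C^+}\bK=0$.

\begin{lemma}\label{l:BIK}
Suppose that for each $\fp\in\Proj C$, every nonzero object of $\Gamma_\fp\bK$ generates it as a localizing ideal. Then $\bT$ is cohomologically stratified.
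\end{lemma}

\begin{proof}
Let $\bP\in\Spc\uT$ and $\fp=\rho(\bP)$, and put $\bJ=\langle\unit\kos\zeta:\zeta\notin\fp\rangle\subseteq\bP$. Both $f_\bP\kos\fp$ and $f_\bJ\kos\fp$ lie in $\Gamma_\fp\bK$. The first is nonzero by Lemma \ref{l:koszul}(a), so it generates $\Gamma_\fp\bK$.

Let $X\in\bP$. Every object of $\Loc(f_\bP)$ is killed by $-\otimes X$. Hence $(f_\bJ\kos\fp)\otimes X=0$, that is, $X\kos\fp\in\bJ$. By Lemma \ref{l:koszul}(b), the homogeneous localization $\Hom^*(X,X\kos\fp)_{(\fp)}$ vanishes.

For compact $Y$, the module $\Hom^*(X,Y)_{(\fp)}$ is the localization of $\Ext^{\geq1}(X,Y)$, because $\fp\not\supseteq C^+$. So it is finitely generated over $C_{(\fp)}$. Applying Nakayama's lemma to one generator of $\fp$ at a time, we get $\Hom^*(X,X)_{(\fp)}=0$. Thus $\fp\notin W(X)$.

This proves that $V^B(X)=\rho^{-1}(W(X))$ for all $X$. So $\rho$ is a topological embedding, and its image is $\Proj C$.

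A prime strictly containing $\bP$ has image under $\rho$ strictly contained in $\fp$. Hence $\unit\kos\fp\in\bP^+\setminus\bP$, and $\bP^+=\langle\bP,\unit\kos\fp\rangle$ by \eqref{e:plus}. It follows that $0\neq g_\bP\in\Loc(f_\bP\kos\fp)$, so $\Loc(g_\bP)=\Gamma_\fp\bK$. Now Lemma \ref{l:stratcrit} applies.
\end{proof}

We will verify the hypothesis of Lemma \ref{l:BIK} using the diagonal bimodule. Duality identifies $\bT^{\op}$ with the opposite category $\bT^\circ$, equipped with the unreversed tensor product. The $k$-linear dual $D$ identifies $\bT^\circ$ with the category of finite dimensional right $\Lambda$-modules. Thus
\[
\bE:=\bT\boxtimes\bT^\circ
\]
is the category of finite dimensional $\Lambda$-bimodules, with $X\boxtimes Y^\circ=X\otimes_kDY$.

By the K\"unneth formula, the cohomology ring of $\bE$ is the tensor square of that of $\bT$. Testing against the simple objects $S\boxtimes\unit^\circ$ and $\unit\boxtimes S^\circ$ shows that $C^\bullet_\bE=C^\bullet_\bT\otimes C^\bullet_\bT$. We may therefore use $C\otimes C$ in the role of $C$ for $\bE$. The element $\zeta\otimes\xi$ acts on $X\boxtimes Y^\circ$ through $\zeta_X$ and $\xi_Y$. All degrees are even, so no signs occur. Let $\mu:C\otimes C\to C$ be the multiplication, and put $\fd=\ker\mu$.

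\begin{lemma}\label{l:diag}
If $\rho$ is a homeomorphism for $\bE$, then $\unit\kos\fd$ lies in the thick ideal $\langle\Lambda\rangle$ of $\underline\bE$ generated by the regular bimodule.
\end{lemma}

\begin{proof}
There is an isomorphism $\Ext^\bullet_\bE(\Lambda,X\boxtimes Y^\circ)\cong\Ext^\bullet_\bT(Y,X)$, natural for $X$ and $Y$ in the bounded derived category. Taking $X=Y=\unit$, we see that $C\otimes C$ acts on
\[
\Ext^\bullet_\bE(\Lambda,\unit\boxtimes\unit^\circ)\cong\Ext^\bullet_\bT(\unit,\unit)
\]
through $\mu$. So a homogeneous element $z$ with $z_\Lambda=0$ satisfies $\mu(z)=0$. Therefore $W(\Lambda)$ contains the zero locus of $\fd$. By Lemma \ref{l:koszul}(a) and (c), $V^B(\unit\kos\fd)\subseteq V^B(\Lambda)$. The claim follows, since $\langle\Lambda\rangle$ is an intersection of primes.
\end{proof}

Let $M,N\in\bK$. Represent them by acyclic complexes of projective $\Lambda$-modules, denoted by the same letters. For a bounded complex $B$ of objects of $\bE$, set
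\[
\Theta(B)=H^*\Hom_\Lambda(B\otimes_\Lambda M,N).
\]
The terms of $M$ are projective and those of $N$ are injective, so $\Theta$ is a cohomological functor on $D^b(\bE)$. It vanishes on the free bimodule. Hence it factors through $\underline\bE$, which is the quotient of $D^b(\bE)$ by the perfect complexes \cite{Ric}. Its values are graded $C\otimes C$-modules, through the action on $B$.

\begin{lemma}\label{l:vanish}
If $N\in\Loc(M)^\perp$, then $\Theta$ vanishes on $\langle\Lambda\rangle$.
\end{lemma}

\begin{proof}
As a thick subcategory, $\langle\Lambda\rangle$ is generated by the bimodules
\[
\Psi=(X\boxtimes Y^\circ)\otimes\Lambda\otimes(X'\boxtimes Y'^\circ),\qquad X,Y,X',Y'\in\bT .
\]
Let $\Phi_X$ and $\Phi_Y$ be the bimodules representing the exact functors $X\otimes-\otimes X'$ and $Y\otimes-\otimes Y'$. Put $\Phi_Y^\dagger=\Hom_{\Lambda^{\op}}(\Phi_Y,\Lambda)$.

Since $\Phi_Y$ is projective as a right module, $D(\Phi_Y\otimes_\Lambda Z)\cong DZ\otimes_\Lambda\Phi_Y^\dagger$ for $Z\in\bT$. Hence $\Psi\cong\Phi_X\otimes_\Lambda\Phi_Y^\dagger$. The functor $\Phi_Y^\dagger\otimes_\Lambda-$ is left adjoint to $Y\otimes-\otimes Y'$, so it is given by tensoring with duals of $Y$ and $Y'$. It follows that $\Psi\otimes_\Lambda M\cong X_1\otimes M\otimes X_2$ for some $X_1,X_2\in\bT$. Therefore $\Theta(\Psi)\cong\Hom^*(X_1\otimes M\otimes X_2,N)=0$.
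\end{proof}

\begin{lemma}\label{l:nonvanish}
Let $\fp\in\Proj C$. Suppose that $M$ and $N$ are nonzero objects of $\Gamma_\fp\bK$, and that $\fp^n$ annihilates $\Hom^*(M,-)$ and $\Hom^*(-,N)$. Then $\Theta(B\kos\fd)\neq0$ for some $B\in\underline\bE$.
\end{lemma}

\begin{proof}
For $X,Y\in\bT$, put
\[
U=H^*(DY\otimes_\Lambda M),\qquad V=H^*\Hom_\Lambda(X,N).
\]
Up to shifts, $V=\Hom^*(X,N)$ and the graded dual of $U$ is $\Hom^*(M,Y)$. So $U$ and $V$ are graded $C$-modules, killed by $\fp^n$, on which the homogeneous elements outside $\fp$ act invertibly. Since $M$ and $N$ are nonzero, we can choose $X$ and $Y$ so that $U$ and $V$ are nonzero.

Let $B_0=X\boxtimes Y^\circ$. By adjunction and the K\"unneth formula,
\[
\Theta(B_0)\cong H^*\Hom_k\bigl(DY\otimes_\Lambda M,\Hom_\Lambda(X,N)\bigr)\cong\Hom^*_k(U,V).
\]
This is natural for $X$ and $Y$ in $D^b(\bT)$. So the first factor of $C\otimes C$ acts through $V$, and the second through $U$.

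\emph{Step 1: cutting down to a module over an Artinian ring.} Choose homogeneous $x_1,\dots,x_d\in C$ whose images form a transcendence basis for the fraction field of $C/\fp$. Put
\[
P_j=k[x_1,\dots,x_j],\qquad \delta_j=x_j\otimes1-1\otimes x_j,\qquad B_j=B_{j-1}\kos\delta_j .
\]
The nonzero homogeneous elements of $P_j$ lie outside $\fp$, so they act invertibly on $V$. Hence $V$ is an injective graded $P_j$-module. Apply $\Hom^*_{P_j}(-,V)$ to the exact sequence
\[
0\to P_j\otimes_{P_{j-1}}U\xrightarrow{\ x_j\otimes1-1\otimes x_j\ }P_j\otimes_{P_{j-1}}U\to U\to0 .
\]
The result shows that $\delta_j$ is surjective on $\Hom^*_{P_{j-1}}(U,V)$, with kernel $\Hom^*_{P_j}(U,V)$. By induction and the long exact sequence of a cone, we get an isomorphism of $C\otimes C$-modules, up to a shift,
\[
\Theta(B_d)\cong\Hom^*_{P_d}(U,V).
\]

Let $K$ be the graded field of fractions of $P_d$. The ring $\overline C=K\otimes_{P_d}C/\fp^n$ is finite dimensional over $K$, and it equals $C_{(\fp)}/\fp^nC_{(\fp)}$. Thus $\Theta(B_d)$ is a module over the graded Artinian ring $\overline C\otimes_K\overline C$, which is a localization of a quotient of $C\otimes C$.

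\emph{Step 2: localizing on the diagonal.} Put $\fq=\mu^{-1}(\fp)$. By Step 1, the homogeneous localization $\Theta(B_d)_{(\fq)}$ is killed by a power of $\fq$. We claim that it is nonzero.

Up to shifts, the graded residue field of $\fp$ is a quotient of $U$ and a submodule of $V$. So there is a nonzero homogeneous $C$-linear map $U\to V$. It is an element of $\Theta(B_d)$ on which $C\otimes C$ acts through $\mu$. A homogeneous $z\notin\fq$ has $\mu(z)\notin\fp$, so it does not annihilate this element. This proves the claim.

Now suppose that $\Theta(B)_{(\fq)}$ is nonzero and is killed by a power of $\fq$, and let $z\in\fq$ be homogeneous. Then $z$ is nilpotent on this module, so its kernel and cokernel are nonzero. By the long exact sequence, $\Theta(B\kos z)_{(\fq)}$ is again nonzero and killed by a power of $\fq$. Applying this to the generators of $\fd\subseteq\fq$ gives $\Theta(B_d\kos\fd)\neq0$.
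\end{proof}

\begin{proof}[Proof of Theorem C]
The semisimple case is trivial, so we verify the hypothesis of Lemma \ref{l:BIK}. Let $M_0$ and $N_0$ lie in $\Gamma_\fp\bK$, with $M_0\neq0$. Take the Bousfield triangle $N_0'\to N_0\to N_0''$ with respect to $\Loc(M_0)$. Then $N_0''\in\Gamma_\fp\bK$, and we must show that $N_0''=0$.

Suppose not, and set $M=M_0\kos\fp$ and $N=N_0''\kos\fp$. These objects satisfy the hypotheses of Lemmas \ref{l:vanish} and \ref{l:nonvanish}. So $\Theta$ vanishes on $\langle\Lambda\rangle$, but not on some object $B\kos\fd\cong(\unit\kos\fd)\otimes B$. This contradicts Lemma \ref{l:diag}.
\end{proof}

\section{The three spectra: new cases}\label{s:cases}

Morita equivalent finite tensor categories have equivalent Drinfeld centers \cite[Section 7.16]{EGNO}. By Theorem B, a single calculation in a Drinfeld center therefore settles the Conjecture for a whole Morita class.

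Our input is the case of a finite group scheme $\Omega$. The category $\Rep\Omega$ satisfies (cfg) by Friedlander--Suslin \cite{FS}. It satisfies the hypothesis of Lemma \ref{l:BIK} by Benson--Iyengar--Krause--Pevtsova \cite[Theorem 10.1]{BIKP}. So it is cohomologically stratified.

\begin{definition}\label{d:lin}
Let $G$ be a finite group scheme, acting on its identity component $G^0$ by conjugation. We call $G$ \emph{linearizable} if there is a commutative finite group scheme $H$, on which $G$ acts by group automorphisms, and a $G$-equivariant isomorphism of algebras $k[G^0]\cong k[H]$.
\end{definition}

\begin{example}
Finite groups and commutative finite group schemes are linearizable.

Let $\mathbb G$ be a smooth affine group in positive characteristic, with Lie algebra $\mathfrak g$. A \emph{quasi-logarithm} is a $\mathbb G$-equivariant morphism $\mathbb G\to\mathfrak g$ that sends the identity to $0$ and has differential the identity there. For $GL_n$ one can take $g\mapsto g-1$; see \cite{FN18,FN21} for further examples. A quasi-logarithm is \'etale at the identity. So it identifies the Frobenius kernel $\mathbb G_{(r)}$, as a $\mathbb G$-scheme, with the $r$-th Frobenius kernel of the vector group $\mathfrak g$. Hence $\mathbb G_{(r)}$ is linearizable.
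\end{example}

\begin{proof}[Proof of Theorem D]
By Theorem B(c), it suffices in each case to show that $\Z(\bT)$ is cohomologically stratified.

(a) Since $\Z(\bT)$ is braided, its categorical center is its whole cohomology ring, so it satisfies (cfg). The braiding also gives tensor equivalences
\[
\Z(\bT)\boxtimes\Z(\bT)^{\op}\simeq\Z(\bT)\boxtimes\Z(\bT)\simeq\Z(\bT\boxtimes\bT).
\]
Now apply Theorem C to $\Z(\bT)$.

(b) The category $\Z(\mathrm{Vec}_G^\omega)$ is a direct sum indexed by the conjugacy classes of $G$. The summand for the identity is a tensor subcategory equivalent to $\Rep G$. Apply Proposition \ref{p:ftc}(ii).

(c) The category $\Z(\Rep G)$ consists of $G$-equivariant $k[G]$-modules, with tensor product given by convolution. The modules supported on $G^0$ form a tensor subcategory $\bB$, which is a direct summand. By Proposition \ref{p:ftc}(ii), it suffices to treat $\bB$.

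The algebra $k[H]$ is the group algebra of the Cartier dual $H^\vee$. So with $\Omega=H^\vee\rtimes G$ we have isomorphisms of augmented algebras
\[
k[G^0]\rtimes kG\cong k[H]\rtimes kG\cong k\Omega .
\]
Thus $\bB$ and $\Rep\Omega$ are two braided tensor structures on one abelian category, with the same unit.

The maximal ideal of $k[G^0]$ is nilpotent and $G$-stable, so it acts as zero on every simple object $S$. For both structures, $M\otimes S$ is therefore the vector space $M\otimes_kS$, with $k[G^0]$ acting on $M$ and $G$ acting diagonally. This has two consequences.

First, the two actions of the cohomology ring on $\Ext^\bullet(S,Y)$ agree. By induction on length, $\bB$ satisfies (cfg).

Second, the two structures have the same thick ideals and the same localizing ideals. By rigidity $\bI\cap\bJ=\langle\bI\otimes\bJ\rangle$ for thick ideals, so the primes are determined by the lattice of thick ideals and are the same for both. The objects $\unit\kos\zeta$ do not depend on the tensor product, so neither does $\rho$. Nor does $g_\bP$, which is the fiber of the localization map $f_\bP\to f_{\bP^+}$. By Lemma \ref{l:stratcrit}, $\bB$ is cohomologically stratified because $\Rep\Omega$ is.
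\end{proof}

\begin{example}
Let $G$ be linearizable and let $K\subseteq G$ be any subgroup scheme, with no condition on $K$. The dual of $\Rep G$ with respect to the module category $\Rep K$ is the category of $k[G/K]$-bimodules in $\Rep G$. It is in general not braided. By Theorem D(c), its big stable category is stratified and its three spectra coincide. By Theorem B, they are the support of an explicit object of $\Z(\Rep G)$.
\end{example}

\begin{remark}
We have not been able to remove linearizability from Theorem D(c), nor to decide Nerves of Steel for all finite tensor categories. By Theorem B, if Nerves of Steel fails for some finite tensor category, then it fails for a Drinfeld center. Suppose moreover that this center $\bB$ has finitely generated cohomology. Then the proof of Theorem C shows that the single relation $\unit\kos\fd\in\langle\Lambda\rangle$ must fail in the stable category of $\bB\boxtimes\bB^{\op}$.
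\end{remark}

\end{document}
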